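\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\TL}{{\rm TL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\bl}{\mathbf L}
\newcommand{\bw}{\mathbf w}
\newcommand{\cupdiag}[3]{\;\begin{tikzpicture}[scale=.38,baseline=.8ex]
\draw (#1,1.4) arc (180:360:.5);
\draw (#2,1.4)--(#2,0);
\draw (#3,1.4)--(#3,0);
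\foreach \x in {1,2,3,4} {\fill (\x,1.4) circle (.1);}
\fill (#2,0) circle (.1);
\fill (#3,0) circle (.1);
\end{tikzpicture}\;}

\begin{document}

\title[The Jones quotients by restriction]{The Jones quotients of the Temperley-Lieb algebras, by restriction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q^2$ be a root of unity of order $\ell\geq 3$, and let $Q_n(\ell)$ be the quotient of the Temperley-Lieb algebra $\TL_n(q)$ by the radical of the Jones trace. We give a short, self-contained proof of the semisimplicity of $Q_n(\ell)$, of the classification of its simple modules, and of the formulae of Iohara, Lehrer and Zhang for their dimensions and for $\dim Q_n(\ell)$. The three-term recurrence for the quantum integers gives a branching rule, and the rest follows because the regular representation of $Q_n(\ell)$ is the restriction of one simple $\TL_{2n}(q)$-module. The existence of the Jones-Wenzl idempotent $E_{\ell-1}$, and the fact that it generates the radical, are not used in this argument, and are deduced from it.
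\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preamble}
The projections which Jones \cite{J} attached to a subfactor of index $4\cos^2(\pi/\ell)$ generate a semisimple quotient of a Temperley-Lieb algebra $\TL_n(q)$, where $q^2$ has order $\ell$. This ``Jones quotient'' $Q_n(\ell)$ is obtained by factoring out the radical of a trace form, or equivalently the ideal generated by the Jones-Wenzl idempotent $E_{\ell-1}$.

The main result of Iohara, Lehrer and Zhang in \cite[Thms. 3.6, 6.7 and 6.10]{ILZ} describes its representations. The simple $Q_n(\ell)$-modules are the heads $L_t(n)$ of the cell modules with $t\leq\ell-2$. Their dimensions, and hence that of $Q_n(\ell)$, are given by powers of explicit tridiagonal matrices. Our purpose is to give a simpler proof of these statements, which are Theorems \ref{thm:simple} and \ref{thm:dim} below.

Several proofs are known. That of \cite{ILZ,ILZ2} starts from the composition factors of the cell modules, found by Graham and Lehrer \cite{GLA}, and from the theorem that $E_{\ell-1}$ generates the radical (see \cite{GW2,JR}). Andersen \cite{A} computes the dimensions with tilting modules. The original determination of the structure of $Q_n(\ell)$ uses the basic construction \cite{J,GHJ}. The shortest complete route we know in the literature goes through Wenzl's recursion \cite{W} (see \cite{GW,KL,C}). There one constructs $E_1,\dots,E_{\ell-1}$ inductively, together with their partial traces, and assembles from them matrix units indexed by walks. One then checks orthogonality and completeness, computes the traces of the matrix units, and identifies the resulting modules with the $L_t(n)$.

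We need none of these constructions. Our proof has two steps.
\begin{enumerate}
\item One explicit element $z$ splits the restriction of a cell module into two orthogonal summands. This gives a branching rule for the $L_t(n)$, and the only computation involved is \eqref{eq:three}.
\item As a left $\TL_n(q)$-module, $Q_n(\ell)$ is $L_0(2n)$. So the same branching rule, applied $n$ times, decomposes the regular representation. Semisimplicity, the list of simple modules and $\dim Q_n(\ell)$ are read off together.
\end{enumerate}
The equivalence of the two definitions of $Q_n(\ell)$, which is quoted in \cite{ILZ}, is deduced afterwards in \S\ref{ss:rad}. We take for granted only the description of $\TL_n(q)$ by diagrams.

The closest earlier work is that of Westbury \cite{Wb} and of Ridout and Saint-Aubin \cite[\S\S 4, 5]{RS}, to whom the orthogonal splitting in (1), and its use in computing $\dim L_t(n)$, are due. In \cite{RS} its existence is derived from the eigenvalues of a central element, and its effect on the form from a further recursion; writing it down removes both arguments. The element $z$ is itself familiar. Its coefficients occur in the recursion of \cite{FK,M} for the Jones-Wenzl idempotents and in the orthogonalisation in \cite{GS}, and for $t=\ell-2$ it gives the simplest of the homomorphisms of \cite{GLA}. It is also classical that the trace form is a pairing of diagrams on $2n$ points \cite{KoS,DF}. What we contribute is the short verification of (1), and the use of (2) to obtain the structure of $Q_n(\ell)$ from (1) alone.

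\subsection{The Temperley-Lieb algebras}
We work over $\C$, and fix $q$ such that $q^2$ has finite order $\ell\geq 3$. Put $[i]=(q^i-q^{-i})/(q-q^{-1})$ and $\delta=-[2]$. Then
\begin{equation}\label{eq:three}
[i-1]+\delta[i]+[i+1]=0.
\end{equation}
Moreover $[0]=[\ell]=0$, while $[1],\dots,[\ell-1]$ are non-zero. In particular $\delta\neq 0$.

A \emph{diagram} $t\to n$ joins $t$ lower and $n$ upper vertices in pairs by non-crossing arcs in a rectangle. These diagrams form a basis of $\Hom(t,n)$. The product $xy$ is formed by placing $x$ above $y$ and replacing each closed loop by the factor $\delta$. We write $\ot$ for juxtaposition, $x^*$ for the reflection of $x$ in a horizontal line, $I^n$ for the identity diagram $n\to n$, and $\cup$ for the diagram $0\to 2$.

The Temperley-Lieb algebra is $\TL_n=\TL_n(q)=\Hom(n,n)$. It has the well known presentation (see \cite[\S 2]{RS}) with generators $f_i=I^{i-1}\ot\cup\cup^*\ot I^{n-i-1}$, $1\leq i<n$, and relations
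\begin{equation}\label{eq:rel}
f_i^2=\delta f_i,\qquad f_if_{i\pm1}f_i=f_i,\qquad f_if_j=f_jf_i\quad(|i-j|\geq 2).
\end{equation}
For $m\leq n$ we embed $\TL_m$ in $\TL_n$ by $x\mapsto x\ot I^{n-m}$.

Let $U:0\to 2n$ be the diagram of $n$ nested arcs. The Jones trace of $x\in\TL_n$ is its normalised closure:
\begin{equation}\label{eq:tr}
\tr(x)=\delta^{-n}\,U^*(x\ot I^n)U\in\Hom(0,0)=\C.
\end{equation}
Indeed, counting loops shows that this is a trace, compatible with the embeddings, which has Jones' defining properties $\tr(1)=1$ and $\tr(xf_n)=\delta^{-1}\tr(x)$ for $x\in\TL_n$.

\begin{definition}
Let $R_n$ be the ideal of those $x\in\TL_n$ such that $\tr(yx)=0$ for all $y\in\TL_n$. The \emph{Jones quotient} is $Q_n=Q_n(\ell)=\TL_n/R_n$.
\end{definition}

\subsection{Cell modules and forms}
A diagram is \emph{monic} if no arc joins two lower vertices. For $t,n\geq 0$, the cell module $W_t(n)$ is the quotient of $\Hom(t,n)$ by the span of the non-monic diagrams; we put $W_{-1}(n)=0$. We use the same letter for an element of $W_t(n)$ and a representative in $\Hom(t,n)$. The monic diagrams form a basis, so $W_t(t)=\C I^t$ (also for $t=0$), and $W_t(n)\neq 0$ exactly when $t$ lies in
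\[
\CT(n)=\{t\mid 0\leq t\leq n,\ t\equiv n \ ({\rm mod}\ 2)\}.
\]
An arc between lower vertices survives multiplication on the left. Hence every $a\in\Hom(n,m)$ induces a map $W_t(n)\to W_t(m)$, and in particular $W_t(n)$ is a $\TL_n$-module.

For $x,y\in\Hom(t,n)$, let $(x,y)$ be the coefficient of $I^t$ in $x^*y$. This form is symmetric and vanishes when $y$ is a non-monic diagram, so it descends to $W_t(n)$. Whenever the products are defined, we have
\begin{equation}\label{eq:form}
x^*y=(x,y)I^t\ \text{ in }W_t(t),\qquad (ax,w)=(x,a^*w).
\end{equation}
The radical of the form is therefore a submodule, and $L_t(n)$ denotes the quotient of $W_t(n)$ by it. Write $w_t(n)=\dim W_t(n)$ and $l_t(n)=\dim L_t(n)$. For completeness we recall the following standard argument of \cite{GL}.

\begin{lemma}\label{lem:simple}
The $\TL_n$-modules $L_t(n)$, $t\in\CT(n)$, are simple and pairwise non-isomorphic.
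\end{lemma}

\begin{proof}
A monic diagram $D:t\to n$ has $(D,D)=\delta^{(n-t)/2}\neq0$, so $L_t(n)\neq 0$. By \eqref{eq:form}, $(xy^*)w=(y,w)x$ for $x,y,w\in W_t(n)$. Thus any $w$ outside the radical generates $W_t(n)$, and $L_t(n)$ is simple. The same formula shows that $DD^*$ is non-zero on $L_t(n)$. But $DD^*$ is zero on $W_s(n)$ for $s>t$, since it factors through $W_s(t)=0$.
\end{proof}

\section{Restriction.}

\subsection{Splitting the cell modules}
Fix $t\geq 0$. For $1\leq i\leq t+1$, let $c_i:t\to t+2$ be the diagram $I^{i-1}\ot\cup\ot I^{t+1-i}$, and define
\[
z=\sum_{i=1}^{t+1}[i]\,c_i\in W_t(t+2).
\]
For example, if $t=2$ then
\[
z=[1]\cupdiag{1}{3}{4}+[2]\cupdiag{2}{1}{4}+[3]\cupdiag{3}{1}{2}.
\]
The product $c_i^*c_j$ is $\delta I^t$ if $i=j$, is $I^t$ if $|i-j|=1$, and is a non-monic diagram otherwise. So \eqref{eq:three} gives, in $W_t(t)$,
\begin{equation}\label{eq:z}
c_i^*z=0\quad(1\leq i\leq t),\qquad c_{t+1}^*z=-[t+2]I^t.
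\end{equation}
Consequently $(z,z)=-[t+1][t+2]$.

\begin{proposition}\label{prop:split}
Let $t,n\geq 0$ and suppose that $[t+1]\neq 0$. The maps $\alpha(x)=x\ot I$ and $\beta(y)=(y\ot I)z$ give an isomorphism of $\TL_n$-modules
\[
\alpha\oplus\beta:\ W_{t-1}(n)\oplus W_{t+1}(n)\longrightarrow W_t(n+1).
\]
Their images are orthogonal, and
\[
(\alpha x,\alpha x')=(x,x'),\qquad (\beta y,\beta y')=-[t+1][t+2]\,(y,y').
\]
\end{proposition}

\begin{proof}
Clearly $\alpha$ is well defined and preserves the form. A non-monic diagram $y:t+1\to n$ joins two adjacent lower vertices $i,i+1$, where $i\leq t$. Then $y\ot I$ has $c_i^*$ as a right factor, so it kills $z$ by \eqref{eq:z}. Thus $\beta$ is well defined, for every $n$. For $a\in\Hom(n,m)$ we have
\begin{equation}\label{eq:nat}
\alpha(ax)=(a\ot I)\alpha(x),\qquad \beta(ay)=(a\ot I)\beta(y).
\end{equation}
In particular both maps are $\TL_n$-linear.

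In a monic diagram $t\to n+1$, the last upper vertex is joined either to the last lower vertex or to an upper vertex. The diagrams of the first kind are the $x\ot I$ with $x:t-1\to n$ monic. Those of the second kind correspond bijectively to the monic $y:t+1\to n$ under $y\mapsto(y\ot I)c_{t+1}$, an operation which moves the last lower vertex to the end of the upper row. For $i\leq t$, the product $(y\ot I)c_i$ has a vertical arc on the right, and so lies in the image of $\alpha$. Hence in these bases the matrix of $\alpha\oplus\beta$ is triangular, with diagonal entries $1$ and $[t+1]$. It is therefore invertible.

Finally, let $x\in W_{t-1}(n)$ and $y,y'\in W_{t+1}(n)$. Since $x^*y$ lies in $W_{t+1}(t-1)=0$, equations \eqref{eq:form} and \eqref{eq:nat} give
\[
(\alpha x,\beta y)I^t=(x^*\ot I)\beta(y)=\beta(x^*y)=0.
\]
Since $\beta(I^{t+1})=z$, they also give
\[
(\beta y,\beta y')=(z,\beta(y^*y'))=(y,y')(z,z).\qedhere
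\]
\end{proof}

\subsection{The branching rule}
Let $\cR=\{0,1,\dots,\ell-2\}$. Let $A$ be the symmetric matrix indexed by $\cR$ with $A_{ts}=1$ if $|t-s|=1$, and $A_{ts}=0$ otherwise. Thus $(A^k)_{ts}$ counts the walks in $\cR$ from $t$ to $s$ which have $k$ steps, each equal to $\pm1$.

\begin{corollary}\label{cor:branch}
For $t\in\cR$ and $n,k\geq 0$, there is an isomorphism of $\TL_n$-modules
\begin{equation}\label{eq:branch}
L_t(n+k)\cong\bigoplus_{s\in\cR}L_s(n)^{\oplus (A^k)_{ts}}.
\end{equation}
In particular, $l_t(k)=(A^k)_{t0}$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:split} applies to every $t\in\cR$, and the radical of an orthogonal sum is the sum of the radicals. If $t<\ell-2$ then $[t+2]\neq 0$, so $L_t(n+1)\cong L_{t-1}(n)\oplus L_{t+1}(n)$. If $t=\ell-2$ then the form vanishes on the image of $\beta$, so $L_t(n+1)\cong L_{t-1}(n)$. As $L_{-1}(n)=0$, this is \eqref{eq:branch} for $k=1$, and the general case follows by iteration. For the last statement take $n=0$, noting that $L_0(0)=\C$ and $L_s(0)=0$ for $s>0$.
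\end{proof}

\section{Representation theory of $Q_n$.}

\subsection{The regular representation}
For $x\in\TL_n$, put $\ol x=(x\ot I^n)U\in W_0(2n)$. On a diagram, this operation moves the lower vertex $i$ to position $2n+1-i$ of the upper row.

\begin{theorem}\label{thm:simple}
For every $n\geq 0$ there are isomorphisms of left $\TL_n$-modules
\begin{equation}\label{eq:regular}
Q_n\cong L_0(2n)\cong\bigoplus_{t\in\cR}L_t(n)^{\oplus l_t(n)}.
\end{equation}
The algebra $Q_n$ is semisimple, and its distinct simple modules are the $L_t(n)$ with $t\in\CT(n)$ and $t\leq\ell-2$. The dimensions are
\begin{equation}\label{eq:dims}
l_t(n)=(A^n)_{t0},\qquad \dim Q_n=\sum_{t\in\cR}l_t(n)^2=(A^{2n})_{00}.
\end{equation}
\end{theorem}

\begin{proof}
The map $x\mapsto\ol x$ from $\TL_n$ to $W_0(2n)$ is $\TL_n$-linear, and is a bijection on diagrams. By \eqref{eq:tr},
\[
(\ol y,\ol x)=U^*(y^*x\ot I^n)U=\delta^n\,\tr(y^*x).
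\]
So it carries $R_n$ onto the radical of the form, which gives the first isomorphism. The second is Corollary \ref{cor:branch} for $t=0$ and $k=n$, and \eqref{eq:dims} follows as well.

By \eqref{eq:regular} and Lemma \ref{lem:simple}, the regular module of $Q_n$ is a direct sum of simple modules. Hence $Q_n$ is semisimple, and its simple modules are those which occur in the sum, namely the non-zero $L_t(n)$ with $t\in\cR$.
\end{proof}

\subsection{Radical of the trace form}\label{ss:rad}
We now check that $Q_n$ is the quotient of $\TL_n$ by the Jones-Wenzl idempotent, as in \cite[Def. 2.5]{ILZ}. The idea of reducing to diagrams of bounded height may be found in \cite{DGG}, where the case $\delta=\sqrt2$ is worked out.

For a diagram $D\in\TL_n$ and $0\leq j\leq 2n$, let $h_j(D)$ be the number of arcs of $\ol D$ which join a vertex $\leq j$ to a vertex $>j$. Then
\begin{equation}\label{eq:height}
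\begin{aligned}
h_j(D)&=j-2\,\#\{\text{arcs of $\ol D$ with both ends}\leq j\}\\
&=2n-j-2\,\#\{\text{arcs of $\ol D$ with both ends}>j\}.
\end{aligned}
\end{equation}
The sequence $(h_j(D))$ rises by $1$ at the left end of each arc and falls by $1$ at the right end. This is the usual bijection between diagrams and walks of $2n$ steps in $\N$ from $0$ to $0$. Call $D$ \emph{low} if its walk stays in $\cR$. By \eqref{eq:dims}, the number of low diagrams is $\dim Q_n$. In particular, $R_n=0$ for $n\leq\ell-2$.

\begin{proposition}\label{prop:rad}
There is a unique non-zero idempotent $E=E_{\ell-1}\in\TL_{\ell-1}$ which is annihilated on both sides by $f_1,\dots,f_{\ell-2}$. For $n\geq\ell-1$, it generates the ideal $R_n$, and the low diagrams form a basis of $Q_n$.
\end{proposition}

\begin{proof}
Exactly one diagram in $\TL_{\ell-1}$ is not low, so $\dim R_{\ell-1}=1$. The coefficient $\ve(x)$ of the identity diagram in $x\in\TL_{\ell-1}$ is the scalar by which $x$ acts on $L_{\ell-1}(\ell-1)$. By Theorem \ref{thm:simple} and Lemma \ref{lem:simple}, this is not a $Q_{\ell-1}$-module. Hence $R_{\ell-1}=\C E$ with $\ve(E)=1$. As $\C E$ is an ideal and $\ve$ is multiplicative, $xE=Ex=\ve(x)E$ for all $x$. So $E$ is an idempotent annihilated by the $f_i$. Any non-zero idempotent $E'$ with this property satisfies $E'=EE'\in\C E$, and so equals $E$. In particular $E^*=E$.

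Let $J=\TL_nE\,\TL_n$. By \eqref{eq:branch}, the restriction of $Q_n\cong L_0(2n)$ to $\TL_{\ell-1}$ is a sum of $Q_{\ell-1}$-modules. So $E$ annihilates $Q_n$, that is, $J\subseteq R_n$. By counting dimensions, it remains only to show that the low diagrams span $\TL_n/J$. For this it suffices to write any diagram $D$ which is not low, modulo $J$, as a combination of diagrams with smaller $\sum_jh_j$.

Choose $k$ with $h_k(D)=\ell-1$. Since $J^*=J$ and $h_j(D^*)=h_{2n-j}(D)$, we may assume that $k\leq n$. Cut the $\ell-1$ arcs which leave the first $k$ upper vertices of $D$. This gives $D=(X\ot I^{n-k})Y$, where $X:\ell-1\to k$ is a monic diagram, $Y:n\to n-2r$ is a diagram, and $2r=k-\ell+1$. For $a\in\TL_{\ell-1}$, put
\[
D_a=(Xa\ot I^{n-k})Y.
\]
With $u=I^{n-2r}\ot\cup^{\ot r}$, we have
\[
\delta^rD_E=\bigl((X\ot I^{n-k})u^*\bigr)\,(E\ot I^{n-\ell+1})\,(uY)\in J.
\]
Hence $D\equiv D_{1-E}$ modulo $J$, and $1-E$ is a combination of diagrams $a\neq 1$.

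For such an $a$, the element $D_a$ is a multiple of a diagram $D'$. Every arc of $\ol D$ with both ends $\leq k$, or with both ends $>k$, was left uncut, and so is an arc of $\ol{D'}$. Therefore $h_j(D')\leq h_j(D)$, by the first line of \eqref{eq:height} if $j\leq k$, and by the second if $j\geq k$. The inequality is strict for $j=k$, because an arc between two upper vertices of $a$ creates a new arc among the first $k$ vertices.
\end{proof}

\begin{remark}
The proof of \cite[Thm. 3.6]{ILZ} asserts that $E$ annihilates the whole cell module $W_t(n)$ when $t\leq\ell-3$. This is too strong, since $(E\ot I^{\ell-1})U=\ol E\neq 0$ in $W_0(2\ell-2)$. The statement of that theorem concerns only $L_t(n)$, and is proved above.
\end{remark}

\section{Dimensions.}

\subsection{The general case}
It remains to put \eqref{eq:dims} into the form given in \cite[Thm. 6.7, Cor. 6.9 and Thm. 6.10]{ILZ}. For $a,b\in\{1,2\}$, let $M_{ab}(m)$ be the $m\times m$ tridiagonal matrix with diagonal $(a,2,\dots,2,b)$ and with all entries next to the diagonal equal to $1$; in particular $M_{22}(1)=(2)$. Let $\bl(n)$ be the column vector of the $l_t(n)$ with $t\in\cR$ and $t\equiv n\ ({\rm mod}\ 2)$, in increasing order of $t$.

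\begin{theorem}\label{thm:dim}
Let $\ell\geq 4$.
\begin{enumerate}
\item If $n\leq\ell-1$, then $l_t(n)=w_t(n)$ for all $t$.
\item For all $n\geq 0$ we have $\bl(n+2)=M\bl(n)$, where $M$ is given by the table
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
 & n\text{ even} & n\text{ odd}\\ \hline
\ell\text{ even} & M_{11}(\frac{\ell}{2}) & M_{22}(\frac{\ell}{2}-1)\\
\ell\text{ odd} & M_{12}(\frac{\ell-1}{2}) & M_{21}(\frac{\ell-1}{2}).
\end{array}
\]
\item Let $n\geq\ell-3$, let $m\in\{\ell-3,\ell-2\}$ have the parity of $n$, and let $\bw$ be the column vector $(w_t(m))_{t\in\CT(m)}$. Then
\[
\bl(n)=M^{(n-m)/2}\,\bw,\qquad \dim Q_n(\ell)=\bw^{T}M^{n-m}\,\bw.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we show by induction on $n\leq\ell-1$ that the form on $W_t(n)$ is non-degenerate for $t\in\CT(n)$. This is clear if $t=n$. Otherwise $t\leq\ell-3$, so $[t+1][t+2]\neq0$, and Proposition \ref{prop:split} gives the inductive step.

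The entry $(A^2)_{tt}$ is $1$ if $t$ is $0$ or $\ell-2$, and is $2$ otherwise. Off the diagonal, $(A^2)_{ts}$ is $1$ if $|t-s|=2$, and is $0$ otherwise. So $M$ is the block of $A^2$ on the indices with the parity of $n$, and (2) follows from \eqref{eq:dims}.

Finally, $\bl(m)=\bw$ by (1), and $\dim Q_n=\bl(n)^T\bl(n)$ by \eqref{eq:dims}. As $M$ is symmetric, (3) follows from (2).
\end{proof}

For $\ell=5$, the two rows of $M_{12}(2)$ are $(1,1)$ and $(1,2)$; the second is misprinted in the last sentence of \cite[Thm. 6.7]{ILZ}.

\subsection{The cases $\ell=4,5,6$}
Let $F_0=0$, $F_1=1,\dots$ be the Fibonacci numbers. Induction on $n\geq 1$, using \eqref{eq:dims} and $\dim Q_n=l_0(2n)$, recovers the examples of \cite{ILZ}:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
\ell & \bl(2n)^T & \bl(2n+1)^T & \dim Q_n(\ell)\\ \hline
4 & (2^{n-1},\,2^{n-1}) & (2^n) & 2^{n-1}\\
5 & (F_{2n-1},\,F_{2n}) & (F_{2n+1},\,F_{2n}) & F_{2n-1}\\
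6 & \bigl(\frac{3^{n-1}+1}{2},\,3^{n-1},\,\frac{3^{n-1}-1}{2}\bigr) & \bigl(\frac{3^n+1}{2},\,\frac{3^n-1}{2}\bigr) & \frac{3^{n-1}+1}{2}
\end{array}
\]

The identification of $Q_n(4)$, $n\geq3$, with an even Clifford algebra now follows as in \cite[Thm. 5.4]{ILZ}, using the map of Koo and Saleur \cite{KS}. Here $\delta^2=2$, and $E=1+f_1f_2+f_2f_1-\delta(f_1+f_2)$. Let $u_1,\dots,u_n$ be anticommuting generators of the Clifford algebra, with $u_j^2=1$. Its even part has dimension $2^{n-1}$, and is generated by the involutions $s_j=\sqrt{-1}\,u_ju_{j+1}$. Adjacent $s_j$ anticommute and the others commute. So $f_j\mapsto(1+s_j)/\delta$ respects \eqref{eq:rel} and sends $E$ to $0$. The resulting surjection from $Q_n(4)$ is an isomorphism, since the dimensions agree.

\subsection{Other fields}
Let $\delta$ be an element of any field, and define $[i]$ by $[0]=0$, $[1]=1$ and \eqref{eq:three}. Suppose that some positive integer $\ell$ has $[\ell]=0$, and that the least such $\ell$ is at least $3$. The proofs of Theorem \ref{thm:simple}, Proposition \ref{prop:rad} and Theorem \ref{thm:dim} use nothing more about $\C$ or $q$, so these results hold in any characteristic.

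\end{document}
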